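\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pa}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[]{On the Monodromy of the Universal Deformation Space of Calabi-Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a projective manifold of dimension $n$ with trivial canonical bundle, and let $\omega\in H^2(X,\mathbb Z)$ be an ample class. We call $(X,\omega)$ a polarized Calabi-Yau manifold. Its universal deformation space is smooth \cite{Ti,To}, and contraction with a holomorphic volume form $\Omega$ identifies the tangent space with the primitive part of $H^{n-1,1}(X)$. The Weil-Petersson metric has K\"ahler form
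\[
\omega_{WP}=-\frac{\sqrt{-1}}{2}\,\pa\bar\pa\log\Big|\int_X\Omega\wedge\bar\Omega\Big|.
\]
Throughout, $\cM$ is a smooth connected quasi-projective variety of dimension $m\geq1$ carrying a polarized family which is the universal deformation of each of its fibers. A fine moduli space is an example, and a slice of the Hilbert scheme gives one through any non-rigid $(X,\omega)$.

For threefolds, Lu \cite{Lu} treated $\cM$ as a normal horizontal slice of the classifying space, and showed that the invariant metric restricts to a multiple of $(m+3)\omega_{WP}+Ric(\omega_{WP})$. Locally such slices depend on an arbitrary function \cite{BG}. In this paper we ask, in all dimensions, how an algebraic slice can sit in the classifying space; that is, which monodromy groups are possible.

Let $V$ be the primitive part of $H^n(X,\C)$, and let $W\subset V$ be the span of all analytic continuations of the class of $\Omega$. Thus $W$ is the local system of the Picard-Fuchs equations of $\Omega$. Let $G\subset GL(W)$ be the identity component of the Zariski closure of the monodromy group. It is semisimple and acts irreducibly, so
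\[
\fg=\fg_1\oplus\dots\oplus\fg_s,\qquad W=W_1\otimes\dots\otimes W_s
\]
with each $\fg_r$ simple. The $k$-th Cartan power of an irreducible representation is the one whose highest weight is $k$ times as large. We prove

\begin{theorem}\label{main}
The Weil-Petersson metric is locally a product $M_1\times\dots\times M_s$, with one factor for each $\fg_r$. Let $m_r=\dim M_r$. For each $r$, one of the following holds.
\begin{enumerate}
\item[(A)] $M_r$ is an open subset of a bounded symmetric domain with complexified isometry algebra $\fg_r$, and carries an invariant metric.
\item[(B)] $\fg_r$ is $\mathfrak{sl}(U)$, $\mathfrak{so}(U)$ or $\mathfrak{sp}(U)$, and $W_r$ is a Cartan power of $U$.
\item[(C)] $m_r=1$; or $2\leq m_r\leq5$, $n\geq6$, and $(\fg_r,W_r)$ belongs to the table in Section~\ref{s4}.
\end{enumerate}
\end{theorem}

\begin{cor}\label{big}
Suppose that the Weil-Petersson metric is locally irreducible and not locally symmetric.
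\begin{enumerate}
\item If $m\geq6$, then $G$ is a classical group acting on a Cartan power of its standard representation.
\item If $n\leq5$ and $m\geq2$, then $G$ is $SL(W)$, $SO(W)$ or $Sp(W)$.
\item If $n=4$ and $m\geq2$, then either $W=\bar W$ and $G=SO(W)$, or $W\subset H^{4,0}\oplus H^{3,1}\oplus H^{2,2}$ and $G=SL(W)$.
\end{enumerate}
\end{cor}

The symmetric case can be recognized from the metric in two ways. The first uses the curvature.

\begin{theorem}\label{csc}
The Weil-Petersson metric has constant scalar curvature if and only if it is locally symmetric.
\end{theorem}

The second uses totally geodesic submanifolds. A \emph{WP locus} is an irreducible closed analytic subvariety $Z\subset\cM$ with $0<\dim Z<m$ whose smooth part is totally geodesic. Yau asked whether there are only finitely many maximal algebraic ones (see \cite{HSYZ}). The \emph{level} of an algebraic $Z$ is the largest $\ell$ such that the span of the classes $\Omega$ along $Z$ meets $H^{n-\ell,\ell}$.

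\begin{theorem}\label{geo}
Suppose that the Weil-Petersson metric is locally irreducible and not locally symmetric.
\begin{enumerate}
\item There are finitely many algebraic families of WP loci such that every connected totally geodesic complex submanifold $S$ with $0<\dim S<m$ lies in a member of one of them. In particular, maximal WP loci are algebraic.
\item The union of all such $S$ is not Zariski dense in $\cM$.
\item Only finitely many maximal WP loci have level at least $n-1$. If $n=3$, all but finitely many maximal WP loci have constant holomorphic sectional curvature.
\end{enumerate}
\end{theorem}

\begin{rem}
The three theorems are proved for every full normal horizontal slice, as defined in Section~\ref{s2}. No other property of Calabi-Yau manifolds is used.
\end{rem}

Large monodromy is usually established one family at a time, by degeneration and the Picard-Lefschetz formula; see \cite{Be} for complete intersections and \cite{SXZ} for double covers branched along hyperplanes. The Hermitian variations in (A) were studied by Gross \cite{Gr} and by Friedman and Laza \cite{FL}. For threefolds, the alternative between symmetric geometry and full symplectic monodromy is due to Cecotti \cite{Ce} and to Hu, Shi, Yu and Zuo \cite[Appendix A]{HSYZ}. We know of no earlier general result for $n\geq4$.

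The paper \cite{HSYZ} proves (1) and (2) of Theorem~\ref{geo} under the assumption that the derived Mumford-Tate group is the full polarization group of $V$. It obtains finiteness under a further assumption on the boundary of $\cM$. Theorem~\ref{geo} needs neither assumption.

The proof of Theorem~\ref{main} uses no degeneration. Since the Kodaira-Spencer map is onto, the tangent space of $\cM$ projects onto a whole root module $\fn$ of $\fg$. The next component of the period map is then a $1$-cocycle of $\fn$. Zariski density of the monodromy forbids this cocycle to vanish, while Kostant's theorem shows that it must vanish unless $\fn$ is the tangent space of a projective space. The use of Kostant's theorem for such rigidity questions comes from \cite{HY,RT,Ro}.

Two questions are not settled here. We do not know whether any entry of the table in Section~\ref{s4} occurs. Also, Yau's question remains open for loci of level less than $n-1$.

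\section{The Horizontal Slices and Their Monodromy}\label{s2}

Let $M$ be a smooth connected quasi-projective variety with a polarized integral variation of Hodge structure of weight $n$. We assume that the Hodge bundles are $H^{n-k,k}$ with $0\leq k\leq n$, and that $L=H^{n,0}$ is a line bundle. Let $\Omega$ be a local holomorphic frame of $L$.

On the universal cover $\tilde M$ the flat bundle becomes a fixed complex vector space $V$. The polarization gives a constant Hermitian form $h$ on $V$. The Hodge decomposition is orthogonal for $h$, and we choose the sign so that $(-1)^kh>0$ on $H^{n-k,k}$. For a tangent vector $\xi$, let $\theta_\xi:H^{n-k,k}\to H^{n-k-1,k+1}$ be the derivative of the period map. Then
\begin{equation}\label{comm}
[\theta_\xi,\theta_\eta]=0 .
\end{equation}

Let $H$ be the identity component of the Zariski closure of the monodromy group, and let $\fh$ be its complex Lie algebra. Let $\Gamma$ be the part of the monodromy group which lies in $H$; it is Zariski dense in $H$. We use the following standard facts \cite{De,Sc,An}.

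\begin{enumerate}
\item[(F1)] $H$ is semisimple. It does not change under pullback by a dominant morphism.
\item[(F2)] At each point $\fh=\oplus_p\fh^p$, where $\fh^pH^{a,b}\subset H^{a+p,b-p}$, and the Weil operator induces a Cartan involution of $\fh_\R$. The Hodge filtrations at the points of $\tilde M$ lie in one orbit of $H(\R)^+$. In particular $\theta_\xi\in\fh^{-1}$.
\item[(F3)] The connection, the Hodge filtration and all flat subbundles of tensor constructions are algebraic.
\end{enumerate}

Let $W\subset V$ be the span of the lines $L_x$, $x\in\tilde M$, and put $W^k=W\cap H^{n-k,k}$.

\begin{lemma}\label{W}
$W$ is an irreducible $\fh$-module with highest weight vector $\Omega$. We have $W=\oplus_kW^k$ and $W^1=\fh^{-1}\Omega$.
\end{lemma}

{\bf Proof:} $W$ is stable under $\Gamma$, hence under $H$. By (F2) it is generated by a single $\Omega$. The line $L$ is stable under the parabolic subalgebra $\fh^{\geq0}$, so $\Omega$ is a highest weight vector and $W$ is irreducible. By the Poincar\'e-Birkhoff-Witt theorem, $W$ is spanned by products of elements of $\fh^{<0}$ applied to $\Omega$. This gives the remaining assertions. \qed

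\medskip

We put $q(M)=\dim W^1$. The level of $W$, and of $M$, is the largest $k$ with $W^k\neq0$.

\begin{definition}
$M$ is a normal horizontal slice if the map $\xi\mapsto\theta_\xi\Omega$ from $T_xM$ to $W^1$ is injective at every point. It is full if moreover $\dim M=q(M)$.
\end{definition}

On a normal slice the Weil-Petersson metric is
\begin{equation}\label{wp}
\omega_{WP}=-\frac{\sqrt{-1}}2\pa\bar\pa\log h(\Omega,\Omega),\qquad
|\xi|^2=-\frac{h(\theta_\xi\Omega,\theta_\xi\Omega)}{h(\Omega,\Omega)}.
\end{equation}
The space $\cM$ of the introduction is a full slice, because $\theta_\xi\Omega$ runs over the whole primitive part of $H^{n-1,1}$.

From now on $M$ is a full slice of dimension $m$. For an irreducible subvariety $Y\subset M$, we write $\fh_Y$, $W_Y$ and $q(Y)$ for the objects attached to its smooth part. Always $\dim Y\leq q(Y)$.

\section{The Decomposition of the Weil-Petersson Metric}

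Let $\fg$ be the sum of the simple ideals of $\fh$ which act nontrivially on $W$, and let $\tilde G$ be its simply connected group. From here until Section~\ref{s6}, $\theta_\xi$ stands for its component in $\fg$.

Choose a Cartan subalgebra in $\fg^0$, and simple roots $\alpha_t$ of nonnegative degree. We identify them with the nodes $t$ of the Dynkin diagram, and write $\varpi_t$ for the fundamental weights. Let $I$ be the set of nodes of positive degree. Write the highest weight of $W$ as
\[
\lambda=\sum_{j\in J}k_j\varpi_j,\qquad k_j>0 .
\]
Since $\fg^0$ preserves $L$, we have $J\subset I$. The set $J$ meets every connected component of the diagram. By (F2) these data do not depend on the point of $\tilde M$.

For $i\in I$ let $P_i$ be the corresponding maximal parabolic subgroup. The period map induces a holomorphic $\Gamma$-equivariant map
\[
p_i:\tilde M\to\tilde G/P_i .
\]
Let $\fn_i$ be the sum of the root spaces $\fg_{-\beta}$ such that $\beta$ contains $\alpha_i$ with coefficient one and contains no other root of $I$. It is an irreducible $\fg^0$-module with highest weight $-\alpha_i$.

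\begin{lemma}\label{basic}
No $p_i$ is constant, and $\fg^{-1}=\oplus_{i\in I}\fn_i$. If we write $\theta_\xi=\sum_i\xi_i$ with $\xi_i\in\fn_i$, then $dp_i(\xi)=\xi_i$, and
\[
T_xM\to\bigoplus_{j\in J}\fn_j,\qquad \xi\mapsto(\xi_j)_{j\in J}
\]
is an isomorphism.
\end{lemma}

{\bf Proof:} A Zariski dense group has no fixed point on $\tilde G/P_i$, so $p_i$ is not constant. If $\alpha_i$ had degree at least two, then $\fg^{-1}\subset\fp_i$ and $dp_i$ would vanish. So all roots in $I$ have degree one. This gives the decomposition of $\fg^{-1}$ and the formula for $dp_i$. The stabilizer of $L$ is $\cap_{j\in J}\fp_j$. Hence $W^1\cong\oplus_{j\in J}\fn_j$, and the last assertion is the definition of fullness. \qed

\medskip

Thus for $j\in J$ the map $p_j$ has constant rank $\dim\fn_j$, and its local image is a manifold $M_j$. By the lemma, $(p_j)_{j\in J}$ identifies $\tilde M$ locally with $\prod_{j\in J}M_j$.

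\begin{lemma}\label{one}
Each connected component of the diagram contains exactly one node of $J$.
\end{lemma}

{\bf Proof:} Suppose that $j\neq j'$ in $J$ lie in one component. Let
\[
O=\tilde G/(P_j\cap P_{j'})\subset\tilde G/P_j\times\tilde G/P_{j'}
\]
be the closed orbit. Then $(p_j(z),p_{j'}(z))\in O$ for all $z$. If $x$ and $y$ lie in a small product chart, there is a $z$ with $p_j(z)=p_j(x)$ and $p_{j'}(z)=p_{j'}(y)$. So $(p_j(x),p_{j'}(y))\in O$. By analytic continuation this holds for all $x,y\in\tilde M$.

Take $y=\gamma x$ with $\gamma\in\Gamma$. By Zariski density, $(p_j(x),g\,p_{j'}(x))\in O$ for every $g\in\tilde G$. Hence $O$ is the whole product, and $\fp_j+\fp_{j'}=\fg$. This is false, because the lowest root of the component involves both $\alpha_j$ and $\alpha_{j'}$. \qed

\medskip

The Cartan involution in (F2) is inner, so every simple ideal of $\fg$ is defined over $\R$. Take an irreducible $\fg$-module with an inner product invariant under the compact form, and change its sign on every second graded piece. The result is a $\fg_\R$-invariant Hermitian form.

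For $t\in I$, let $h_t$ be this form on the module of highest weight $\varpi_t$. Let $\Omega_t$ be a local holomorphic vector spanning the highest weight line determined by $p_t$, and put
\[
\omega_t=-\frac{\sqrt{-1}}2\pa\bar\pa\log|h_t(\Omega_t,\Omega_t)| .
\]
The derivative of $\Omega_t$ along $\xi$ is $\xi_t\Omega_t$ modulo $\Omega_t$. So, as in \eqref{wp}, $\omega_t$ is semipositive, and it vanishes on $\xi$ exactly when $\xi_t=0$.

\begin{prop}\label{prod}
We have $\omega_{WP}=\sum_{j\in J}k_j\omega_j$. The Weil-Petersson metric is locally the product of the $M_j$, with one factor for each simple ideal of $\fg$.
\end{prop}

{\bf Proof:} $W$ is the submodule generated by $\otimes_j\Omega_j^{\otimes k_j}$ in the corresponding tensor product. An invariant Hermitian form on $W$ is unique up to a scalar, which gives the formula. The form $\omega_j$ is pulled back from $M_j$. Now apply Lemma~\ref{one}. \qed

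\section{The Root Computation}\label{s4}

Fix $j\in J$, and let $\fg_r$ be the simple ideal containing it. Then $m_r=\dim\fn_j$. Remove the nodes of $I\setminus\{j\}$ from the diagram, and let $\Delta_j$ be the connected component of $j$ in what is left. Let $\fl$ be the simple subalgebra with diagram $\Delta_j$. Then $\fl^{-1}=\fn_j$.

We decompose \eqref{comm} according to the coefficients of the roots in $I$. For $i\in I\setminus\{j\}$ we get
\begin{equation}\label{two}
[\xi_j,\eta_j]=0,\qquad [\xi_j,\eta_i]=[\eta_j,\xi_i].
\end{equation}
By Lemma~\ref{basic}, $\xi_j$ and $\eta_j$ are arbitrary elements of $\fn_j$. So $\fn_j$ is abelian, and
\[
\fl=\fl^{-1}\oplus\fl^0\oplus\fl^1 .
\]

We first prove an algebraic lemma. An irreducible $\fl$-module is graded by the coefficient of $\alpha_j$. Its level is the number of steps from the top piece to the bottom piece, and $\fn_j$ lowers the degree by one.

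\begin{lemma}\label{kost}
Let $R$ be a nontrivial irreducible $\fl$-module. Suppose that there is a nonzero linear map $\phi$ from $\fn_j$ to the top piece of $R$ such that
\[
u\,\phi(v)=v\,\phi(u)\qquad(u,v\in\fn_j).
\]
Then $\fl=\mathfrak{sl}(m_r+1)$, the node $j$ is an end of $\Delta_j$, and $R^*$ has highest weight $b\varpi_j$ for some $b\geq1$.
\end{lemma}

{\bf Proof:} Since $\fn_j$ is abelian, $\phi$ is a $1$-cocycle. It is not a coboundary, because coboundaries take values in $\fn_jR$, which meets the top piece in zero.

Let $\nu$ be the lowest weight of $R$. Then $\mu=-\nu$ is the highest weight of $R^*$. Put $b=\langle\mu,\alpha_j^\vee\rangle$. By Kostant's theorem \cite[Theorem 5.14]{Ko}, $H^1(\fn_j,R)$ is an irreducible $\fl^0$-module containing the weight $s_j\nu+\alpha_j$, where $s_j$ is the simple reflection. So it is concentrated in the cochains whose values lie in the graded piece containing the weight $s_j\nu=\nu+b\alpha_j$. This piece lies $b$ steps above the bottom. Hence $R$ has level $b$.

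Let $\tilde\alpha$ be the highest root of $\fl$. It contains $\alpha_j$ once, so the weight $s_{\tilde\alpha}\nu$ lies $\langle\mu,\tilde\alpha^\vee\rangle$ steps above the bottom. Every simple coroot occurs in $\tilde\alpha^\vee$. Therefore
\[
b\geq\langle\mu,\tilde\alpha^\vee\rangle\geq\sum_{t\in\Delta_j}\langle\mu,\alpha_t^\vee\rangle .
\]
It follows that $\mu=b\varpi_j$, and $b\geq1$ because $R$ is nontrivial.

The level is a linear function of the highest weight, so the module with highest weight $\varpi_j$ has level one. It is thus $\C e\oplus\fn_je$, of dimension $m_r+1$. Counting dimensions, $\fl$ contains both $Hom(\C e,\fn_je)$ and $Hom(\fn_je,\C e)$. These generate $\mathfrak{sl}(m_r+1)$, and $\varpi_j$ is the highest weight of its standard representation. \qed

\medskip

We call a node $i\notin\Delta_j$ \emph{attached} if it is joined to $\Delta_j$ by an edge. Such a node belongs to $I$. Since the diagram has no cycles, it is joined to only one node of $\Delta_j$.

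\begin{prop}\label{chain}
Suppose that $i$ is attached to $\Delta_j$. Then
\begin{enumerate}
\item $\xi_i$ depends only on $\xi_j$;
\item $\Delta_j$ is a chain of type $A_{m_r}$ with $j$ at one end, and $i$ is joined to the other end (which is $j$ itself if $m_r=1$);
\item $[\fn_i,u]=[\fn_i,\fn_j]\neq0$ for every nonzero $u\in\fn_j$.
\end{enumerate}
\end{prop}

{\bf Proof:} Let $\mathfrak u$ be the sum of the root spaces $\fg_{-\beta}$ such that $\beta$ contains $\alpha_i$ once and contains no root of $I\setminus\{i,j\}$. It is an irreducible module, with highest weight $-\alpha_i$, for the Levi subalgebra obtained by removing $I\setminus\{j\}$. The algebra $\fl$ is an ideal of this Levi subalgebra. So, as an $\fl$-module, $\mathfrak u$ is a sum of copies of one irreducible module $R$.

If $i$ is joined to the node $e\in\Delta_j$, the highest weight of $R$ is $a\varpi_e$ with $a=-\langle\alpha_i,\alpha_e^\vee\rangle\geq1$. The top piece of $\mathfrak u$ is $\fn_i$, and the next piece is $[\fn_j,\fn_i]$. The latter is nonzero, since $R$ is nontrivial and $\fl$ is simple.

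The elements of $\fn_i$ which commute with $\fn_j$ therefore form a proper $\fg^0$-submodule, which must be zero. If $\xi_j=0$, then \eqref{two} gives $[\fn_j,\xi_i]=0$, and so $\xi_i=0$. This proves (1).

Write $\xi_i=\phi(\xi_j)$. Then \eqref{two} says that $[u,\phi(v)]=[v,\phi(u)]$. Since $p_i$ is not constant, $\phi\neq0$ at some point. We project $\phi$ to a suitable copy of $R$ and apply Lemma~\ref{kost}. Duality interchanges the two ends of a diagram of type $A$, so $e$ is the end opposite to $j$. This proves (2).

We now know that $R^*=Sym^a(\C\oplus\fn_j)$. The action of $u$ from the top piece of $R$ to the next one is the transpose of the multiplication map
\[
u:Sym^{a-1}\fn_j\to Sym^a\fn_j .
\]
This map is injective for $u\neq0$, so its transpose is onto. This proves (3). \qed

\medskip

{\bf Proof of Theorem~\ref{main}:} The product decomposition is Proposition~\ref{prod}. By Lemma~\ref{one}, $W_r$ has highest weight $k_j\varpi_j$.

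Suppose first that no node is attached to $\Delta_j$. Then $\fg_r=\fl$ has only the degrees $-1,0,1$. The real orbit in $\tilde G/P_j$ which contains $M_j$ is a Hermitian symmetric space. It is of noncompact type because the Weil operator acts by $-1$ on $\fl^{\pm1}$. It has dimension $\dim\fn_j$, so $M_j$ is open in it, and $\omega_j$ is invariant. This is case (A).

Suppose now that some node is attached and that $m_r\geq2$. By Proposition~\ref{chain}, $j$ is an end of the diagram of $\fg_r$. The first $m_r$ nodes starting from $j$ are joined by simple edges, and there is no branching before the last of them.

We use the numbering of \cite{Bo}. The ends of $A_N$, the node $1$ of $B_N$, $C_N$ and $D_N$, and the three ends of $D_4$ all give case (B). The node $N$ of $B_N$ and $C_N$ and the nodes of $G_2$ are excluded by a multiple edge. The other ends are as follows; the number in parentheses is the largest possible $m_r$.
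\[
\begin{array}{l|l|l}
\fg_r & \text{node } j & \text{level of $W_r$ at least}\\ \hline
D_N,\ N\geq5 & N-1,\,N\ (2) & 2N-4\\
E_6 & 1,\,6\ (3);\quad 2\ (2) & 6\\
E_7 & 7\ (4);\quad 1\ (3);\quad 2\ (2) & 8\\
E_8 & 8\ (5);\quad 1\ (3);\quad 2\ (2) & 12\\
F_4 & 1,\,4\ (2) & 8
\end{array}
\]

It remains to explain the last column. Let $\varpi_j^*$ be the highest weight of the dual module. The level of $W_r$ is $k_j$ times the sum of the coefficients of the $\alpha_t$, $t\in I$, in $\varpi_j+\varpi_j^*$. The set $I$ contains $j$ and all attached nodes.

For $D_N$ we have $I\supset\{N-3,N-1,N\}$, and these three coefficients add up to $N-2$ in either half-spin weight. For $E_6$ and $j=1$,
\[
\varpi_1+\varpi_6=2\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6,
\]
and $I$ contains $\{1,4\}$ or $\{1,2,5\}$. The other cases are read in the same way from the tables of \cite{Bo}. The minima for $E_7$, $E_8$ and $F_4$ are attained at $\{7,5\}$, $\{8,6\}$ and $\{4,2\}$.

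The level of $W_r$ is at most $n$. So $n\geq6$ in every case of the table. \qed

\medskip

{\bf Proof of Corollary~\ref{big}:} Here $s=1$ and we are not in case (A). Part (1) is immediate.

For the rest we first note that $W=\bar W$ whenever the level of $W$ is at least $n-1$. Indeed, the nonzero pieces $W^k$ are consecutive, since $\fg^{-1}$ generates $\fg^{<0}$. So $W$ meets $H^{1,n-1}$, and the irreducible module $\bar W$ meets $H^{n-1,1}$. On $\cM$ the primitive part of $H^{n-1,1}$ lies in $W$, and hence $W=\bar W$. The polarization then makes $W$ self-dual.

Let $n\leq5$ and $m\geq2$. By the theorem, $W$ is the $k$-th Cartan power of a standard representation $U$. Since $I$ contains a node other than $j$, the level of $U$ is at least $2$ in type $A$ and at least $3$ in the other types. If $k\geq2$, we must therefore be in type $A$, and $W$ has level at least $4\geq n-1$. Then $W=Sym^kU$ is self-dual, which is impossible for $\dim U\geq3$. So $k=1$, and (2) follows.

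Let $n=4$. If $W=\bar W$, then $G$ preserves a symmetric form, and $G=SO(W)$. Otherwise $W$ has level at most $2$, which forces type $A$. This proves (3). \qed

\begin{rem}
For $m_r=1$ the relation \eqref{comm} is empty, and some exception is needed for general full slices. The motivic local systems of rank seven in \cite{DR} give one-dimensional full slices with monodromy $G_2$.
\end{rem}

\section{The Scalar Curvature}

In this section we prove Theorem~\ref{csc}. We begin with a formula for the Ricci form which holds in all weights.

\begin{prop}\label{ric}
There are integers $c_t$ such that $Ric(\omega_{WP})=\sum_{t\in I}c_t\omega_t$. For $t\in I\setminus J$, we have $c_t>0$ if $t$ is attached to some $\Delta_j$, and $c_t=0$ otherwise.
\end{prop}

{\bf Proof:} By \eqref{wp}, $TM$ is isometric to $Hom(L,W^1)$. So $\det TM$ is the pullback of a homogeneous line bundle with an invariant metric. Its character is
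\[
\chi=\sum_{j\in J}\det\fn_j=\sum_{t\in I}c_t\varpi_t,\qquad c_t=\langle\chi,\alpha_t^\vee\rangle .
\]
The line bundle spanned by $\Omega_t$ has character $\varpi_t$ and curvature $\omega_t$. This gives the formula.

The weights of $\fn_j$ are negative roots supported on $\Delta_j$, and one of them has full support. A node $t\in I\setminus J$ is not in $\Delta_j$. So its coroot pairs nonnegatively with all these weights, and it pairs positively with one of them exactly when $t$ is attached to $\Delta_j$. \qed

\medskip

For a threefold with symplectic monodromy this reads $Ric=-(m+1)\omega_1+\omega_{m+1}$, which is Strominger's formula \cite{St}. The Hodge metric of \cite{Lu} is $2\omega_1+\omega_{m+1}$.

\medskip

{\bf Proof of Theorem~\ref{csc}:} A locally symmetric metric has constant scalar curvature. Conversely, assume that the scalar curvature is a constant. We show that no node is attached, so that every factor is in case (A).

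Following Calabi \cite{Ca}, we separate the holomorphic and antiholomorphic variables. For $z,w\in\tilde M$ put
\[
b_t(z,w)=-\pa_z\bar\pa_w\log h_t(\Omega_t(z),\Omega_t(w)),\qquad b=\sum_{j\in J}k_jb_j .
\]
These are pairings between $T_z\tilde M$ and $\overline{T_w\tilde M}$, meromorphic in $(z,\bar w)$. They do not depend on the choice of the $\Omega_t$. By Propositions~\ref{prod} and~\ref{ric}, the meromorphic function
\[
\sigma(z,w)=\sum_tc_t\,{\rm tr}\,(b^{-1}b_t)
\]
restricts on the diagonal to the scalar curvature, up to a fixed normalization. So $\sigma$ is constant.

Fix $x$, and write $u=\Omega_t(x)$ and $u_\xi=\xi_tu$. For $g\in\tilde G$ define
\[
B_t(g)(\xi,\bar\eta)=-\frac{h_t(gu_\xi,u_\eta)\,h_t(gu,u)-h_t(gu_\xi,u)\,h_t(gu,u_\eta)}{h_t(gu,u)^2},
\]
and put $B=\sum_jk_jB_j$. If $g$ lifts an element $\gamma\in\Gamma$, then $b_t(\gamma x,x)=B_t(g)$ by equivariance. Hence the rational function
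\[
\sum_tc_t\,{\rm tr}\,\big(B(g)^{-1}B_t(g)\big)
\]
is constant on a Zariski dense subset of $\tilde G$. It is therefore constant.

Now take $g$ in the center of the Levi subgroup with Lie algebra $\fg^0$. It acts on $\fn_t$ by a scalar $z_t$, and the $z_t$, $t\in I$, can be arbitrary nonzero numbers. Since $h_t(u_\xi,u)=0$, we get $B_t(g)=z_tB_t(1)$.

If $t$ is attached to $\Delta_j$, write $j=j(t)$. By Proposition~\ref{chain}(1), the form $B_t(1)$ is supported on the factor $M_{j(t)}$. The terms with $t\in J$ are independent of $g$. We conclude that
\[
\sum_{t\ \rm attached}c_t\,\frac{z_t}{z_{j(t)}}\,{\rm tr}_{\omega_{WP}}\omega_t(x)
\]
is independent of the $z_t$. As $c_t>0$, each trace is zero. So $\omega_t=0$ at every point, and $p_t$ is constant. By Lemma~\ref{basic} there can be no attached node. \qed

\begin{rem}
For threefolds it follows, by the formula of \cite{Lu}, that the Hodge metric is a constant multiple of the Weil-Petersson metric only if $\cM$ is locally symmetric.
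\end{rem}

\section{The Totally Geodesic Submanifolds}\label{s6}

In this section we prove Theorem~\ref{geo}. Under its hypotheses $\fg$ is simple, $J=\{j\}$, and some node $i$ is attached to $\Delta_j$. We put $F=W^0\oplus W^1$, a holomorphic subbundle of $W$ of rank $m+1$.

Lemma~\ref{full}, the first step of Lemma~\ref{germ} and the first half of Lemma~\ref{closure} are taken from \cite{HSYZ}; we include the short proofs. The passage from countably many families to finitely many follows the method of \cite{BKU,BU}. The new point is the rank estimate in Lemma~\ref{germ}, which comes from Proposition~\ref{chain}.

We use the following case of the Ax-Schanuel theorem.

\begin{theorem}[Bakker-Tsimerman \cite{BT}]\label{AS}
Let $Y$ be a smooth connected quasi-projective variety with a polarized integral variation of Hodge structure. Let $\check D_Y$ be the orbit of the Hodge filtration under the complex points of the connected algebraic monodromy group. Let $S$ be an irreducible analytic germ which is Zariski dense in $Y$. If a local lift of the period map sends $S$ into an irreducible algebraic subvariety $A\subset\check D_Y$, then
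\[
{\rm codim}\,A\leq\dim Y-\dim S .
\]
\end{theorem}

\begin{lemma}\label{full}
If $Y\subset M$ is a subvariety with $\dim Y=q(Y)$, then its smooth part is totally geodesic.
\end{lemma}

{\bf Proof:} Along $Y$, the space $W_Y$ and its orthogonal complement in $W$ are flat and graded. So $TM\cong Hom(L,W^1)$ splits along $Y$ into two orthogonal holomorphic subbundles. One of them is $Hom(L,W_Y^1)=TY$. The Chern connection preserves this splitting, and the metric is K\"ahler.\qed

\medskip

Fix $d$ with $0<d<m$. Consider triples $c=(x,K_1,K_2)$, where $x\in M$ and $K_1,K_2$ are subspaces of the fiber $W_x$. We extend $K_1$ and $K_2$ near $x$ by flat transport. Let $R_c$ be the germ at $x$ of the locus
\begin{equation}\label{inc}
L\subset K_1,\qquad\dim(F\cap K_1)\geq d+1,\qquad\dim(F\cap K_2)\geq m-d,
\end{equation}
with the scheme structure given by minors. Let $\cC_d$ be the set of triples which satisfy the following conditions.

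\begin{enumerate}
\item[(C1)] \eqref{inc} holds at $x$, with equality in both places.
\item[(C2)] $\dim R_c\geq d$.
\item[(C3)] The subspace $\mathfrak t$ of those $\zeta\in\fh_x$ for which
\[
\zeta\Omega\in K_1,\qquad \zeta(F_x\cap K_a)\subset F_x+K_a\quad(a=1,2)
\]
has codimension greater than $m-d$.
\end{enumerate}

\begin{lemma}\label{constr}
For $c\in\cC_d$ the germ $R_c$ is smooth of dimension $d$. The set $\cC_d$ is constructible. If $\cY\subset B\times M$ is an algebraic family of closed subvarieties $Y_b$, then the set of $c\in\cC_d$ such that $R_c$ lies in some $Y_b$ is constructible.
\end{lemma}

{\bf Proof:} Assume (C1). The derivative of $\Omega$ identifies $T_xM$ with $F_x/L_x$, so the Zariski tangent space of $R_c$ has dimension at most $d$. Thus (C2) holds if and only if $R_c$ is smooth of dimension $d$. This in turn holds if and only if its $k$-th infinitesimal neighborhood of $x$ has length at least $\binom{k+d}{d}$ for every $k$.

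By (F3), the Taylor coefficients of the equations of $R_c$ depend algebraically on $c$. So each of these length conditions is Zariski closed, and so is their intersection. Conditions (C1) and (C3) are constructible by (F3).

On $\cC_d$ these lengths are constant. Hence, for each $k$, the condition that the equations of $Y_b$ vanish on $R_c$ to order $k$ is closed in $\cC_d\times B$. We intersect over all $k$ and project to $\cC_d$. \qed

\begin{lemma}\label{germ}
Every germ $(S,x)$ of a $d$-dimensional totally geodesic complex submanifold is $R_c$ for some $c\in\cC_d$.
\end{lemma}

{\bf Proof:} The orthogonal complement $N$ of $TS$ is a holomorphic subbundle along $S$. Let $\nu$ be a holomorphic section of it. With $\nabla$ the flat connection, we have
\[
\theta_\nu\Omega=\nabla_\nu\Omega-f\Omega,\qquad f=\nu\big(\log h(\Omega,\Omega)\big).
\]
By \eqref{wp} and $\nu\perp TS$, the function $f$ is holomorphic on $S$. So $\theta_\nu\Omega$ is holomorphic on $S$. Separating variables in the identity $h(\theta_\nu\Omega,\Omega)=0$, we get
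\[
h(\theta_\nu\Omega(s),\Omega(s'))=0\qquad(s,s'\in S).
\]

Let $K_1$ be the span of $\Omega(s)$, $s\in S$, and let $K_2$ be its orthogonal complement in $W$. At a point of $S$ put
\[
F_1=L\oplus\theta(TS)\Omega\subset K_1,\qquad F_2=\theta(N)\Omega\subset K_2 .
\]
Then $F=F_1\oplus F_2$ is an orthogonal sum, and $h$ is nondegenerate on each summand. Hence $F\cap K_a=F_a$. So (C1) holds and $S\subset R_c$. This gives (C2), and $S=R_c$ by the tangent space bound in Lemma~\ref{constr}.

It remains to prove (C3). The space $\mathfrak t$ lies in
\[
\mathfrak t'=\{\zeta\in\fh_x: h(\zeta\Omega,F_2)=0\},
\]
which has codimension $m-d$. Since $\fn_i\Omega=0$, we have $\fn_i\subset\mathfrak t'$. It is therefore enough to show that $\fn_i\not\subset\mathfrak t$.

Suppose that $\fn_i\subset\mathfrak t$. A vector in $\fn_iF_1$ lies in $W^2$, so it is orthogonal to $F$. It also lies in $F+K_1=F_2+K_1$. Pairing it with $F_2$ shows that its $F_2$-component is zero. Thus $\fn_iF_1\subset K_1$, and in the same way $\fn_iF_2\subset K_2$. So these two spaces are orthogonal.

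On the other hand, since $0<d<m$, each of $F_1$ and $F_2$ contains a vector $u\Omega$ with $0\neq u\in\fn_j$. By Proposition~\ref{chain}(3),
\[
\fn_i\,u\Omega=[\fn_i,u]\Omega=[\fn_i,\fn_j]\Omega .
\]
The right side does not depend on $u$. It is nonzero, because $[\fn_i,\fn_j]$ is nonzero and meets the stabilizer $\fp_j$ of $L$ in zero. So a nonzero subspace of $W^2$ is orthogonal to itself. This is impossible, since $h$ is positive on $W^2$. \qed

\begin{lemma}\label{closure}
Let $c\in\cC_d$, and let $Y$ be the Zariski closure of $R_c$. Then $\dim Y=q(Y)$ and $Y\neq M$.
\end{lemma}

{\bf Proof:} $Y$ is irreducible. Take a point of $R_c$ near $x$ which is smooth on $Y$. By semicontinuity, $\dim(F\cap K_1)=d+1$ there. Hence the space $\fh_Y^{-1}\Omega$, of dimension $q(Y)$, meets $K_1$ in dimension at most $d$. So the locus $\{L\subset K_1\}$ in $\check D_Y$ has codimension at least $q(Y)-d$ at this point. Theorem~\ref{AS} gives $q(Y)-d\leq\dim Y-d$. Thus $\dim Y=q(Y)$.

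Next, let $A\subset\check D_M$ be defined by \eqref{inc}. By (C1), its Zariski tangent space at the Hodge filtration of $x$ is the image of $\mathfrak t$. By (C3), $A$ has codimension greater than $m-d$ there. So, by Theorem~\ref{AS}, $R_c$ is not Zariski dense in $M$. \qed

\medskip

{\bf Proof of Theorem~\ref{geo}:} The irreducible closed subvarieties of $M$ are the fibers $Y_b$ of countably many algebraic families $\cY\to B$. By generic topological triviality \cite{Ve} and Noetherian induction, we may assume the following. The base $B$ is smooth and connected, and $\cY$ has a smooth dense open subset which is a topological fiber bundle over $B$ and meets each $Y_b$ in a dense set of smooth points.

Let $Y$ be the closure of the image of $\cY$ in $M$. The fundamental group of a fiber has normal image in that of the total space. So, by (F1), $\fh_{Y_b}$ is an ideal $\fh'$ of $\fh_Y$ which is independent of $b$. By (F2), $q(Y_b)=\dim(\fh')^{-1}\Omega$ and the level of $Y_b$ are also independent of $b$. We keep only the families with
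\[
0<\dim Y_b=q(Y_b)<m .
\]
By Lemma~\ref{full}, their members are WP loci.

(1) By Lemma~\ref{closure}, every $R_c$ lies in a member of one of these families. By Lemma~\ref{constr}, $\cC_d$ is thus a countable union of constructible subsets, one for each family. Finitely many of them cover $\cC_d$; this follows by induction on the dimension, since an irreducible complex variety is not a countable union of proper subvarieties. Now apply Lemma~\ref{germ} for each $d$. A connected $S$ lies in $Y_b$ as soon as one of its germs does.

(2) Suppose that $Y=M$ for one of the families. Then $\fh'$ is an ideal of $\fh$. As $\fg$ is simple, $\fh'$ either contains $\fg$ or acts trivially on $W$. So $q(Y_b)$ is $m$ or $0$, a contradiction. The finitely many varieties $Y$ are therefore proper, and they contain every $S$.

(3) Every maximal WP locus is a member of one of the finitely many families. Consider such a family which has infinitely many distinct members, of level at least $n-1$. We show that none of them is maximal.

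Write $\fh_Y=\fh'\oplus\fh''$, and accordingly $W_Y=W'\otimes W''$ with $W'\cong W_{Y_b}$. The levels add, and
\[
q(Y)=q(Y_b)+q'',
\]
where $q''$ is the dimension of the second graded piece of $W''$. Since $q(Y_b)=\dim Y_b<\dim Y\leq q(Y)$, we have $q''\geq1$. The level of $W_Y$ is at most $n$, so $W'$ has level $n-1$ and $W''$ has level one.

The last graded piece of $W_Y$ then lies in the line $H^{0,n}$, and its dimension is divisible by $q''$. Hence $q''=1$ and $\dim Y=q(Y)$. By Lemma~\ref{full} and (2), $Y$ is a WP locus. It strictly contains every $Y_b$. This proves the first assertion of (3).

Finally, let $n=3$ and let $Z$ be a maximal WP locus of level less than two. Then $h$ has signature $(1,\dim Z)$ on $W_Z$, and $\Omega$ maps the smooth part of $Z$ locally biholomorphically to the ball in $\mathbb P(W_Z)$. By \eqref{wp} the induced metric is the complex hyperbolic metric. This completes the proof. \qed

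\end{document}
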